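\documentclass[preprint,amsmath,amssymb,aip,pop]{revtex4-2}

\newcommand{\dd}{{\rm d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Stable and convergent Hamiltonian fluid closures of the one-dimensional Vlasov--Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we construct a Hamiltonian fluid model of the one-dimensional Vlasov--Poisson equation with $2n$ fields. Each state is a nonnegative distribution function whose level sets are described by two polynomials. The equations for density, velocity and pressure keep their kinetic form, while the higher moment equations acquire an explicit correction. The models are symmetric hyperbolic, they have homogeneous equilibria of every density, velocity and pressure, and all their homogeneous equilibria are linearly stable. We prove that no reflection-symmetric four-field Hamiltonian equation of state is stable at all densities and pressures. As $n$ grows, the models converge faster than any power of $n$ to every smooth single-humped kinetic solution, for as long as that solution remains single-humped.
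\end{abstract}

\maketitle

\section{Introduction}

A fluid model of a collisionless plasma replaces the distribution function by a few functions of position. This lowers the cost of the description, but properties of the kinetic model are easily lost. We ask that a family of fluid models keep the Hamiltonian structure,\cite{Morrison82} keep the stability of single-humped homogeneous equilibria, and recover the kinetic dynamics as the number of fields grows. The parent model is the one-dimensional Vlasov--Poisson equation in normalized units,
\begin{equation}
\label{eqn:VP}
\partial_t f+v\,\partial_x f+E\,\partial_v f=0,\qquad \partial_x E=\rho-\rho_b .
\end{equation}
Here $x$ is periodic, $\rho=\int f\,\dd v$, the background $\rho_b$ is the spatial mean of $\rho$, and $E$ has zero mean. The moments $M_k=\int v^k f\,\dd v$ obey
\begin{equation}
\label{eqn:moments}
\partial_t M_k+\partial_x M_{k+1}-kEM_{k-1}=0 .
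\end{equation}
We write $u=M_1/\rho$ for the fluid velocity, and $P$, $2q$ and $R$ for the moments of orders two, three and four centered at $u$. Thus $P$ is the pressure and $q$ the heat flux.

The usual four-field closure keeps Eq.~\eqref{eqn:moments} for $k\leq3$ and adds an equation of state $R=R(\rho,P,q)$. Reflection symmetry makes $R$ even in $q$. Perturbations proportional to ${\rm e}^{ik(x-zt)}$ of an equilibrium with $u=q=0$ then satisfy
\begin{equation}
\label{eqn:disp}
z^4-\left(\frac{\rho}{k^2}+\partial_PR\right)z^2+\frac{\rho}{k^2}\left(\partial_PR-\frac{3P}{\rho}\right)-\partial_\rho R=0 .
\end{equation}
An equation of state is called Hamiltonian when the truncated moment bracket satisfies the Jacobi identity. The Gaussian choice $R=3P^2/\rho$ is stable but not Hamiltonian. The choice $R=P^2/\rho+4q^2/P$ of Ref.~\onlinecite{Perin15} is Hamiltonian but unstable.

Chandre and Shadwick\cite{CS22} found a Hamiltonian family for which $R=9\kappa P^{5/3}/5$ at $q=0$, where $\kappa$ is a parameter. Its symmetric equilibria are stable for $P/\rho^3<\kappa^3$ and unstable above this threshold. It is only weakly hyperbolic at these equilibria: since $\partial_\rho R=0$, the characteristic speed $z=0$ is double, and it has a single eigenvector.

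Hamiltonian closures with arbitrarily many fields are also known. They come from multiple waterbags,\cite{Besse09,Perin15wb} from sums of Dirac distributions, and from derivatives of a Dirac distribution, for which Burby\cite{Burby23} obtained a bracket that can be combined with any Hamiltonian. Oufar and Chandre\cite{OC26} showed that these reductions are each generated by one cubic polynomial in normal variables. All of them rest on discontinuous or singular distribution functions. Waterbags with one hump are hyperbolic and stable, but their heights are frozen, and a profile with $N$ steps cannot approach a smooth one faster than $1/N$ in $L^1$.

Here we truncate the equations for the level sets of $f$ instead of the moment hierarchy. For every $n\geq2$ this gives a model with $2n$ fields and the following properties.
\begin{enumerate}
\item[(i)] It is Hamiltonian, and its Hamiltonian is the Vlasov--Poisson energy of a continuous nonnegative distribution function. That function satisfies Eq.~\eqref{eqn:moments} for $k\leq2$, together with $n$ local conservation laws for kinetic Casimir invariants.
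\item[(ii)] It is symmetric hyperbolic on its whole state space, which contains states with any $\rho>0$, $u$ and $P>0$.
\item[(iii)] Every homogeneous state, symmetric or not, is linearly stable at all wavenumbers. A family of symmetric equilibria covering all $(\rho,u,P)$ also obeys a nonlinear stability bound.
\item[(iv)] Its solutions converge to smooth single-humped solutions of Eq.~\eqref{eqn:VP} faster than any power of $n$. Neither the amplitude nor the time interval needs to be small.
\end{enumerate}
For $n=2$ the Poisson bracket is that of Ref.~\onlinecite{CS22} in normal variables, and only the internal energy differs. The price is a correction to Eq.~\eqref{eqn:moments} for $k\geq3$. We begin by showing that the stability threshold cannot be removed within the class of equations of state.

The equations for the level sets are those of the waterbag continuum.\cite{Besse11} Generalized entropies were used as fluid fields by Chong,\cite{Chong21} and a field conjugate to the entropy carries the heat flux in variational models of heat conduction.\cite{DG23} Modifying the highest moment equation to gain hyperbolicity is the idea of Cai, Fan and Li,\cite{CFL13} in a setting without a Poisson bracket.

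\section{Derivation of the $2n$-field Hamiltonian closure}

\subsection{Obstruction for equations of state}
\label{sec:nogo}

Let $S_2=P/\rho^3$ and $S_3=2q/\rho^4$. According to Refs.~\onlinecite{Perin15,CS22}, a Hamiltonian equation of state has the form $R=\rho^5S_4(S_2,S_3)$, where
\begin{align*}
&4S_3\,\partial_2^2S_4+(5S_4-9S_2^2)\,\partial_2\partial_3S_4-\partial_2S_4\,\partial_3S_4=12S_3,\\
&4S_3\,\partial_2\partial_3S_4+(5S_4-9S_2^2)\,\partial_3^2S_4-(\partial_3S_4)^2-2\partial_2S_4=-12S_2,
\end{align*}
and $\partial_i=\partial/\partial S_i$. Consider any smooth solution that is even in $S_3$. Write $S=S_2$ and $S_4=g_0(S)+g_1(S)S_3^2+O(S_3^4)$, and define
$$
\alpha=g_0'-3S,\qquad \beta=3Sg_0'-5g_0,\qquad \Delta=3S\alpha-\beta=5g_0-9S^2 .
$$
At lowest order in $S_3$ the two equations are $2g_0''+\Delta g_1'-g_0'g_1=6$ and $\Delta g_1=g_0'-6S$. Differentiating the second and eliminating $\Delta g_1'$ gives $g_0''=4+2\alpha g_1$. Hence
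\begin{equation}
\label{eqn:ab}
\Delta g_1=\alpha-3S,\qquad \alpha'=1+2\alpha g_1,\qquad \beta'=2\beta g_1 .
\end{equation}
The constant term in Eq.~\eqref{eqn:disp} is $\rho^3(\alpha/k^2+\rho\beta)$, and it must be nonnegative if all roots are real. Stability at every density therefore requires $\alpha\geq0$ and $\beta\geq0$. Suppose that these inequalities hold on a half-line $S>S_*$.

We first show that $\Delta>0$ for large $S$. By Eq.~\eqref{eqn:ab}, $\beta$ is either identically zero or positive. If it is zero, then $\Delta=3S\alpha$, and $\alpha$ cannot vanish because $\alpha'=1$ at a zero. If it is positive, set
$$
{\cal I}=\frac{(\alpha+\sqrt\beta)^2}{\beta\,(\alpha+2\sqrt\beta+3S)},\qquad\mbox{so that}\qquad
\frac{{\cal I}'}{{\cal I}}=\frac{2(3S-\alpha+\Delta g_1)}{(\alpha+\sqrt\beta)(\alpha+2\sqrt\beta+3S)}=0 .
$$
Wherever $\Delta\leq0$, the positive constant ${\cal I}$ satisfies ${\cal I}\leq\alpha/\beta+1/(3S)\leq2/(3S)$. This is impossible for large $S$.

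For large $S$, the polynomial $\lambda^2-(\alpha+3S)\lambda+\beta$ thus has roots $\lambda_+>3S>\lambda_-$, with $\Delta=(\lambda_+-3S)(3S-\lambda_-)$. Differentiating their sum and product and using Eq.~\eqref{eqn:ab} gives $\lambda_\pm'=2\lambda_\pm/(3S-\lambda_\mp)$. The ratio
$$
\theta=\frac{3S-\lambda_-}{\lambda_+-\lambda_-}\in(0,1)
$$
then satisfies $\theta'=1/(\lambda_+-\lambda_-)$, that is, $2\theta'/\theta=\lambda_+'/\lambda_+$. So $\theta^2/\lambda_+$ is a positive constant. It is also smaller than $1/(3S)$ for all large $S$, which is a contradiction.

We conclude that \emph{no smooth Hamiltonian equation of state that is even in $q$ has stable symmetric equilibria for all sufficiently large $P/\rho^3$}.

\subsection{Parametric expression for the closure}

We label the values of the distribution function by $f=F(s)$, $s\geq0$. The function $F$ is fixed, with $F(0)=0$ and $F'(s)=s^{\gamma-1}\psi(s)$, where $\gamma>0$ and $\psi$ is smooth and positive on $[0,\infty)$. The main examples are $F=s^\gamma$ and $F={\rm e}^s-1$.

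A profile with one hump takes the value $F(s)$ at two velocities $V_-(s)\leq V_+(s)$. These have a square-root singularity at the top of the hump, but their symmetric functions do not. We therefore use
$$
U=\frac{V_++V_-}{2},\qquad Q=\frac{V_+^2+V_-^2}{2},\qquad D=Q-U^2,\qquad V_\pm=U\pm\sqrt D .
$$
\emph{The closure consists in taking $U$ and $Q$ in the space $\mathbb P_n$ of polynomials in $s$ of degree less than $n$.}

The state space $\Omega_n$ is the set of pairs $X=(U,Q)\in\mathbb P_n^2$ for which there is a $\sigma>0$ with
\begin{equation}
\label{eqn:Omega}
D>0\ \mbox{ on }[0,\sigma),\qquad D(\sigma)=0,\qquad -\partial_sD>2|\partial_sU|\sqrt D\ \mbox{ on }[0,\sigma].
\end{equation}
It is an open subset of $\mathbb R^{2n}$. The last condition makes $V_+$ decrease and $V_-$ increase with $s$, until they meet at the velocity $\nu=U(\sigma)$. Each state thus defines a continuous distribution function with one hump, given by $f(V_\pm(s))=F(s)$ and by $f=0$ outside $[V_-(0),V_+(0)]$. Its moments are
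\begin{equation}
\label{eqn:Mk}
M_k=\int_0^\sigma\frac{V_+^{k+1}-V_-^{k+1}}{k+1}\,F'(s)\,\dd s .
\end{equation}

We use the notation
$$
\av{g}=\int_0^\sigma g(s)\,\frac{F'(s)}{\sqrt{D(s)}}\,\dd s ,
$$
and we denote by $\Pi$ the orthogonal projection onto $\mathbb P_n$ for the scalar product $\av{g_1g_2}$. In the variable $\xi=s/\sigma$, the weight is $(1-\xi)^{-1/2}\xi^{\gamma-1}$ times a smooth positive function. These averages therefore depend smoothly on the state. The density, the momentum density and the kinetic energy density are
$$
\rho=2\av{D},\qquad M_1=2\av{DU},\qquad h=\frac{M_2}{2}=\av{DU^2+\frac{D^2}{3}} .
$$

For every $n\geq2$, the set $\Omega_n$ contains the states $U=\nu$, $D=c(\sigma-s)$ with $c>0$, for which
\begin{equation}
\label{eqn:f0}
f_0(v)=F\bigl(\max\{\sigma-(v-\nu)^2/c,\,0\}\bigr).
\end{equation}
These are polytropes if $F=s^\gamma$, and lowered Maxwellians if $F={\rm e}^s-1$. In both examples $P/\rho^3$ is independent of $c$, tends to infinity as $\sigma\to0$, and tends to zero as $\sigma\to\infty$. Since $\rho$ is proportional to $\sqrt c$, all values $\rho>0$, $u$ and $P>0$ are attained. The statements about the range of $(\rho,u,P)$ in (ii) and (iii) refer to these two choices of $F$.

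{\em Remark: Moments as coordinates.} At the state~\eqref{eqn:f0}, varying the relation $D(s)=(v-U(s))^2$ gives $\delta f=F'(s)\,[\delta D+2(v-\nu)\delta U]/c$, with $s=\sigma-(v-\nu)^2/c$. The factor in brackets is an arbitrary polynomial in $v$ of degree less than $2n$. The Jacobian of $(M_0,\ldots,M_{2n-1})$ is therefore a Gram matrix in a suitable basis, and the first $2n$ moments are coordinates near each of these states.

\subsection{Poisson bracket and Casimir invariants}

Write $U=\sum_jU_js^j$ and $Q=\sum_jQ_js^j$, with $0\leq j<n$, and define
$$
m_j=2\av{s^jD}=\int C_j(f)\,\dd v,\qquad C_j(f)=\int_0^f\left[F^{-1}(g)\right]^j\dd g .
$$
Then $m_0=\rho$, and each $\int m_j\,\dd x$ is a Casimir invariant of the Vlasov equation. The integrands of $m_j$ and $h$ in $s$ vanish at $s=\sigma$, so varying $\sigma$ produces no boundary term. We obtain
\begin{equation}
\label{eqn:var}
\delta m_j=\av{s^j\delta D},\qquad \delta h=\av{\tfrac12Q\,\delta D+2DU\,\delta U}.
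\end{equation}
The matrix $\partial m_j/\partial Q_l=\av{s^{j+l}}$ is positive definite. Hence $(m_j,U_j)$ are local coordinates everywhere on $\Omega_n$. In these coordinates we set
\begin{align}
\{{\cal F},{\cal G}\}&=\sum_{j=0}^{n-1}\int\dd x\left[\frac{\delta{\cal G}}{\delta U_j}\,\partial_x\frac{\delta{\cal F}}{\delta m_j}-\frac{\delta{\cal F}}{\delta U_j}\,\partial_x\frac{\delta{\cal G}}{\delta m_j}\right],\label{eqn:PB}\\
H&=\int\dd x\left[h+\frac{E^2}{2}\right],\nonumber
\end{align}
with $E$ determined by $m_0$ through Gauss's law. The bracket~\eqref{eqn:PB} is antisymmetric and has constant coefficients, so it satisfies the Jacobi identity. It has the $2n$ Casimir invariants $\int m_j\,\dd x$ and $\int U_j\,\dd x$.

Because $Q$ belongs to $\mathbb P_n$, Eq.~\eqref{eqn:var} gives the derivatives of the energy without any inversion:
\begin{equation}
\label{eqn:dh}
\frac{\partial h}{\partial m_j}=\frac{Q_j}{2},\qquad \frac{\partial h}{\partial U_j}=2\av{s^jDU}=\int v\,C_j(f)\,\dd v .
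\end{equation}
This is the reason for taking $Q$, rather than $D$, in $\mathbb P_n$.

\subsection{Equations of motion}

By Eq.~\eqref{eqn:dh}, Hamilton's equations $\dot{\cal F}=\{{\cal F},H\}$ are
\begin{subequations}
\label{eqn:motion}
\begin{align}
&\partial_tU+\tfrac12\partial_xQ=E,\label{eqn:U}\\
&\partial_t\int C_j(f)\,\dd v+\partial_x\int v\,C_j(f)\,\dd v=0,\qquad 0\leq j<n,\label{eqn:m}
\end{align}
\end{subequations}
where $U$ and $Q$ are differentiated at fixed $s$. Equation~\eqref{eqn:m} reads $\av{s^jr}=0$, or $\Pi r=0$, with
\begin{equation}
\label{eqn:r}
r=\partial_tD+U\partial_xD+2D\,\partial_xU=\partial_tQ+\partial_x\left(2UQ-\tfrac43U^3\right)-2UE .
\end{equation}
The second expression follows from Eq.~\eqref{eqn:U}. The model therefore consists of Eq.~\eqref{eqn:U} and
\begin{equation}
\label{eqn:Q}
\partial_tQ+\Pi\,\partial_x\left(2UQ-\tfrac43U^3\right)=2UE .
\end{equation}

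To compare with the kinetic model, we use the identity
\begin{equation}
\label{eqn:V}
\partial_tV_\pm+V_\pm\partial_xV_\pm-E=\left(\partial_tU+\tfrac12\partial_xQ-E\right)\pm\frac{\partial_tD+U\partial_xD+2D\,\partial_xU}{2\sqrt D}.
\end{equation}
The Vlasov equation states that the left-hand side vanishes. It is thus equivalent to Eqs.~\eqref{eqn:U} and~\eqref{eqn:Q} with the projection removed.

For the fluid model, let $T_k=(V_+^k+V_-^k)/2$ and $\Pi^\perp=1-\Pi$. Since $T_3=3UQ-2U^3$, we have $r=\frac23\Pi^\perp\partial_xT_3$. Equations~\eqref{eqn:Mk} and~\eqref{eqn:V} then give
\begin{equation}
\label{eqn:defect}
\partial_tM_k+\partial_xM_{k+1}-kEM_{k-1}=\av{T_kr}=\frac23\av{\Pi^\perp T_k\;\Pi^\perp\partial_xT_3}.
\end{equation}
The functions $T_0=1$, $T_1=U$ and $T_2=Q$ lie in $\mathbb P_n$, so the right-hand side vanishes for $k\leq2$. This proves property~(i).

\subsection{Explicit expression for four fields}

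For $n=2$, introduce $\Gamma_2=m_1/\rho$ and $\Gamma_3=U_1/\rho$, so that $U_0=u-\rho\Gamma_2\Gamma_3$. By the chain rule, the bracket~\eqref{eqn:PB} in the variables $(\rho,u,\Gamma_2,\Gamma_3)$ is the fluid part of the bracket of Ref.~\onlinecite{CS22} in normal variables. That work takes $S_2=\Gamma_2^3+\Gamma_2(\kappa-\Gamma_2)\Gamma_3^2$. We now compute the function that replaces it when $F=s^\gamma$.

With $\tau=1-s/\sigma$, the general state is
$$
U=\nu+w\zeta\tau,\qquad D=w^2\tau(1-\zeta^2\tau),\qquad w>0 .
$$
Condition~\eqref{eqn:Omega} becomes $\zeta^2<(2-\sqrt2)/4$. Define
$$
I_j(\zeta)=\gamma\int_0^1\tau^{j+1/2}(1-\zeta^2\tau)^{1/2}(1-\tau)^{\gamma-1}\dd\tau,\qquad J_j=I_j/I_0 .
$$
From $P=2\av{D(U-u)^2+D^2/3}$ and $q=\av{D(U-u)^3+D^2(U-u)}$ we find
\begin{align*}
&\rho=2w\sigma^\gamma I_0, && P=\rho w^2\left[\tfrac13J_1+\zeta^2\left(\tfrac23J_2-J_1^2\right)\right],\\
&u=\nu+w\zeta J_1, && 2q=\rho w^3\zeta\,(1-2\zeta^2J_1)(J_2-J_1^2).
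\end{align*}
The Hamiltonian is $\frac12\int(\rho u^2+\rho^3S_2+E^2)\,\dd x$, where $S_2(\Gamma_2,\Gamma_3)$ is given in terms of the parameters $(\sigma,\zeta)$ by
\begin{equation}
\label{eqn:four}
\Gamma_2=\sigma(1-J_1),\qquad \Gamma_3=-\frac{\zeta}{2\sigma^{\gamma+1}I_0},\qquad
S_2=\frac{J_1+\zeta^2(2J_2-3J_1^2)}{12\,\sigma^{2\gamma}I_0^2}.
\end{equation}

The heat flux has the sign of $\zeta$. The states with $q=0$ are therefore exactly the polytropes~\eqref{eqn:f0}, one for each $(\rho,u,P)$. For them $J_1=3/(2\gamma+3)$, $J_2=15/[(2\gamma+3)(2\gamma+5)]$ and $R=\rho w^4J_2/5$, so that
$$
R(\rho,P,q=0)=3\,\frac{2\gamma+3}{2\gamma+5}\,\frac{P^2}{\rho}.
$$
Every term of $T_3$ of degree at least two in $s$ contains a factor $U_1$. The correction~\eqref{eqn:defect} to the heat flux equation is thus at least quadratic in $(q,\partial_xq)$, and it does not affect the linearization at $q=0$. As $\gamma\to\infty$, this linearization tends to that of the Gaussian closure.

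\subsection{Hyperbolicity and stability of the homogeneous equilibria}

We return to general $n$ and $F$. At a given state, set
$$
\hat U=U-\nu,\qquad K=D-\hat U^2=(V_+-\nu)(\nu-V_-).
$$
The function $K$ is positive on $[0,\sigma)$, because $V_-<\nu<V_+$ there. We represent a variation of the state by the pair of polynomials
\begin{equation}
\label{eqn:y}
y=(a,b),\qquad a=\delta U,\qquad b=\tfrac12\delta Q-\nu\,\delta U ,
\end{equation}
and we introduce two symmetric bilinear forms,
\begin{subequations}
\label{eqn:forms}
\begin{align}
{\sf S}(y,y')&=\av{Kaa'+bb'},\\
{\sf W}(y,y')&=\nu\,{\sf S}(y,y')+\av{K(ab'+ba')+2\hat Ubb'} .
\end{align}
\end{subequations}
The form ${\sf S}$ is positive definite.

Let $y_{(t)}$ and $y_{(x)}$ represent $\partial_tX$ and $\partial_xX$. Equation~\eqref{eqn:U}, and half of Eq.~\eqref{eqn:Q} minus $\nu$ times Eq.~\eqref{eqn:U}, are
$$
a_{(t)}+\nu a_{(x)}+b_{(x)}=E,\qquad b_{(t)}+\nu b_{(x)}+\Pi\bigl[Ka_{(x)}+2\hat Ub_{(x)}\bigr]=\hat UE .
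$$
Testing the first equation against $Ka'$ and the second against $b'$ gives the equivalent system
\begin{equation}
\label{eqn:sym}
{\sf S}(y_{(t)},y')+{\sf W}(y_{(x)},y')=E\av{Ka'+\hat Ub'}\qquad\mbox{for all }y'\in\mathbb P_n^2 .
\end{equation}
The model is thus symmetric hyperbolic on all of $\Omega_n$, which is property~(ii). The field $E$ is one derivative smoother than the unknowns, so the standard local theory applies.\cite{Kato75,Majda84} Smooth data have a unique smooth solution, and it continues as long as it stays bounded in $C^1$ with values in a compact subset of $\Omega_n$.

Every homogeneous state is an equilibrium with $E=0$. We linearize Eq.~\eqref{eqn:sym} about it and take $y'$ equal to the perturbation $y$. Since $\delta D=2(b-\hat Ua)$, we have
\begin{equation}
\label{eqn:drho}
\delta\rho=2\av{b-\hat Ua},\qquad \delta M_1-\nu\,\delta\rho=2\av{Ka+\hat Ub}.
\end{equation}
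It follows that $\frac{\dd}{\dd t}\int{\sf S}(y,y)\,\dd x=\int\delta E\,(\delta M_1-\nu\,\delta\rho)\,\dd x$. Gauss's law gives $\int\delta E\,\delta\rho\,\dd x=0$, and the continuity equation gives $\frac{\dd}{\dd t}\frac12\int\delta E^2\dd x=-\int\delta E\,\delta M_1\dd x$. Therefore
\begin{equation}
\label{eqn:linstab}
\frac{\dd}{\dd t}\int\dd x\left[\av{Ka^2+b^2}+\frac{\delta E^2}{2}\right]=0 .
\end{equation}
This invariant is positive definite. \emph{Every homogeneous equilibrium is linearly stable, with a bound that is uniform in time and in the wavenumber.}

For the equilibria~\eqref{eqn:f0}, the kinetic energy--Casimir argument\cite{Gardner63,Holm85} carries over, because the model keeps all the invariants that it uses. Let $\nu$, $\sigma$ and $c$ be the parameters of $f_0$. The functional
$$
{\cal L}[f]=\frac12\int\dd x\,\dd v\,\Bigl\{\left[(v-\nu)^2-c\sigma\right]f+c\,C_1(f)\Bigr\}+\frac12\int E^2\dd x
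$$
is a linear combination of $H$, the momentum, $\int m_0\,\dd x$ and $\int m_1\,\dd x$, so it is conserved. On the support of $f_0$ we have $(v-\nu)^2-c\sigma=-cF^{-1}(f_0)$. Outside the support, this quantity and $f-f_0$ are both nonnegative. Every smooth solution of the fluid model therefore satisfies, as long as it exists,
\begin{equation}
\label{eqn:nlstab}
\frac12\int E^2\dd x+\frac c2\int\dd x\,\dd v\int_{f_0}^{f}\left[F^{-1}(g)-F^{-1}(f_0)\right]\dd g\ \leq\ {\cal L}[f|_{t=0}]-{\cal L}[f_0].
\end{equation}
The second term is positive unless $f=f_0$, and it equals $c\|f-f_0\|_{L^2}^2/4$ when $F=s$. No smallness is assumed. This completes property~(iii).

\section{Convergence to the kinetic model}

We consider a solution of Eq.~\eqref{eqn:VP} on $[0,T]$ of the form $f=F(\max\{\Sigma,0\})$, where $E$ and $\Sigma$ are $C^\infty$ and $\partial_t\Sigma+v\,\partial_x\Sigma+E\,\partial_v\Sigma=0$. We call it \emph{smooth and single-humped} if the set $\{\Sigma\geq0\}$ is compact and if, for each $(x,t)$:
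\begin{enumerate}
\item[(a)] the velocities with $\Sigma\geq0$ form an interval;
\item[(b)] $\partial_v\Sigma$ has exactly one zero in this interval, and there $\Sigma>0$ and $\partial_v^2\Sigma<0$.
\end{enumerate}
The height, position and shape of the hump may all depend on $(x,t)$. The initial data of the fluid model are the Chebyshev series of the kinetic $U$ and $Q$ on $0\leq s\leq\sigma(x,0)$, truncated at degree $n-1$. Property~(iv) is the following statement.

\emph{For all large $n$, the fluid model has a smooth solution $X_n$ with values in $\Omega_n$ on the whole interval $[0,T]$. For every $N$ there is a constant $C_N$ such that its distribution function $f_n$ and electric field $E_n$ satisfy}
\begin{equation}
\label{eqn:conv}
\sup_{x,\ 0\leq t\leq T}\left(|E_n-E|+\int|f_n-f|\,\dd v\right)\leq C_N\,n^{-N}.
\end{equation}
The supports in $v$ stay uniformly bounded, so each moment converges at the same rate.

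The proof combines a linear estimate that is uniform in $n$ with a very small truncation error, in the manner of Strang.\cite{Strang64} Throughout this section, $U$, $Q$, $D$, $K$, $\sigma$, $\nu$, $\av{\cdot}$ and $\Pi$ refer to the kinetic solution. Constants $C$ and exponents $p$ do not depend on $n$ and may change from line to line. We write $\varepsilon$ for any quantity that is $O(n^{-N})$ for every $N$.

\subsection{Level sets of the kinetic solution}

By the Morse lemma and assumption~(b), $\Sigma=\sigma-z^2$ for a coordinate $z$ that increases with $v$ and is smooth in $(x,v,t)$. Hence $V_\pm=v(x,t,\pm\sqrt{\sigma-s})$, where $v(x,t,z)$ is smooth and $\partial_zv>0$. A smooth even function of $z$ is a smooth function of $z^2$, also with parameters.\cite{Whitney43} Thus $U$ and $Q$ are smooth in $(x,t,\xi)$ for $\xi=s/\sigma\in[0,1]$, and Eq.~\eqref{eqn:Omega} holds. Both $D$ and $K$ are $1-\xi$ times a smooth positive function, and $\hat U$ is $1-\xi$ times a smooth function.

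By Eq.~\eqref{eqn:V}, the kinetic solution satisfies Eq.~\eqref{eqn:U} and $r=0$. Let $\dd_t=\partial_t+\nu\,\partial_x$. At $s=\sigma$, the equation $r=0$ gives $\dd_tD=0$. Differentiating the relations $D(\sigma)=0$ and $\nu=U(\sigma)$ then yields
\begin{equation}
\label{eqn:top}
\dd_t\sigma=0,\qquad \dd_t\nu=E-\tfrac12\,\partial_xD\big|_{s=\sigma}.
\end{equation}
In particular, $\dd_t$ is the same operator at fixed $s$ and at fixed $\xi$.

\subsection{Linear estimate}

We linearize Eq.~\eqref{eqn:U} and the equation $r=0$ about the kinetic solution in the variables~\eqref{eqn:y}, and we project the second equation. Using $K=Q-2U^2+2U\nu-\nu^2$, we obtain
\begin{subequations}
\label{eqn:lin}
\begin{align}
&\dd_ta+\partial_xb+a\,\partial_x\nu=\delta E,\\
&\dd_tb+\Pi\left[K\partial_xa+2\hat U\partial_xb+2b\,\partial_xU+(\partial_xK+\dd_t\nu-E)\,a\right]=\delta E\;\Pi\hat U ,
\end{align}
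\end{subequations}
where $\partial_x$ is taken at fixed $s$. Denote the left-hand sides by ${\sf L}y$. Let ${\sf S}_0$ and ${\sf W}_0$ be the forms~\eqref{eqn:forms} of the kinetic solution, and let $\|y\|^2=\int{\sf S}_0(y,y)\,\dd x$. We claim that every smooth $y$ with values in $\mathbb P_n^2$ satisfies
\begin{equation}
\label{eqn:key}
\frac{\dd}{\dd t}\|y\|^2\leq C\|y\|^2+2\int{\sf S}_0(y,{\sf L}y)\,\dd x .
\end{equation}

At fixed $\xi$, the function $K$ and the weight of $\av{\cdot}$ have bounded logarithmic derivatives in $x$ and $t$. Hence
$$
\frac{\dd}{\dd t}\|y\|^2=2\int\av{Ka\,\dd_ta+b\,\dd_tb}\dd x+O(\|y\|^2).
$$
We express $\dd_ta$ and $\dd_tb$ through ${\sf L}y$. The projection drops out because $b\in\mathbb P_n$, and the terms in $\partial_x\nu$ and $\partial_xU$ are $O(\|y\|^2)$. What remains to be bounded is
$$
\int\av{K\partial_x(ab)+\hat U\partial_x(b^2)+(\partial_xK+\dd_t\nu-E)\,ab}\dd x .
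$$
We integrate by parts in $x$ at fixed $s$. There is no boundary term, since $K/\sqrt D$ and $\hat U/\sqrt D$ vanish at $s=\sigma$. The result is
$$
\int\av{\left(\dd_t\nu-E+\frac{K}{2D}\,\partial_xD\right)ab-\left(\partial_x\hat U-\frac{\hat U}{2D}\,\partial_xD\right)b^2}\dd x .
$$
Both coefficients are smooth on $0\leq\xi\leq1$. At $\xi=1$ we have $K/D=1$, so the coefficient of $ab$ vanishes there by Eq.~\eqref{eqn:top}. It is therefore $O(K)$, and the integral is $O(\|y\|^2)$. This proves Eq.~\eqref{eqn:key}. The cancellation is essential, since the norm controls $Ka^2$ but not $a^2$.

From now on, derivatives of $y$ are taken at fixed $\xi$. The change is
$$
\partial_x|_s=\partial_x|_\xi-\frac{\partial_x\sigma}{\sigma}\,\xi\partial_\xi ,
$$
and $\xi\partial_\xi$ preserves $\mathbb P_n$. We can thus write
$$
{\sf L}=\partial_t+{\sf A}_0\partial_x+{\sf B},\qquad {\sf A}_0={\sf S}_0^{-1}{\sf W}_0 ,
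$$
where ${\sf B}(x,t)$ is a linear map of $\mathbb P_n^2$. In this notation, Eq.~\eqref{eqn:key} says that
\begin{equation}
\label{eqn:Z}
\int{\sf Z}_0(y,y)\,\dd x\leq C\|y\|^2,\qquad {\sf Z}_0(y,y)=(\partial_t{\sf S}_0+\partial_x{\sf W}_0)(y,y)-2{\sf S}_0(y,{\sf B}y).
\end{equation}

We need two more bounds that are uniform in $n$. First, the bounded logarithmic derivatives show that ${\sf W}_0$, $\partial_x{\sf S}_0$ and $\partial_x{\sf W}_0$ are bounded by $C{\sf S}_0$. Since $\partial_x{\sf A}_0={\sf S}_0^{-1}[\partial_x{\sf W}_0-(\partial_x{\sf S}_0){\sf A}_0]$, we get
\begin{equation}
\label{eqn:Ax}
\|(\partial_x{\sf A}_0)\,y\|\leq C\|y\| .
\end{equation}
Second, let ${\sf e}=(1,\Pi\hat U)$. Since $\hat U=O(K)$ and $\Pi$ is orthogonal,
\begin{equation}
\label{eqn:field}
{\sf S}_0({\sf e},{\sf e})\leq C,\qquad \av{b-\hat Ua}^2\leq C\,{\sf S}_0(y,y).
\end{equation}

\subsection{Nonlinear estimate}

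For a polynomial $g(\xi)$ of degree at most $3n$, let $|g|$ be its maximum modulus on $[0,1]$. Then
\begin{equation}
\label{eqn:poly}
|\partial_\xi g|\leq18n^2|g|,\qquad \max_{0\leq\xi\leq1+n^{-2}}|g(\xi)|\leq C|g|,\qquad |g|^2\leq Cn^p\av{Kg^2}.
\end{equation}
The first two bounds are the inequalities of Markov and Chebyshev.\cite{Rivlin90} The third follows from the first, because $|g(\xi)|\geq|g|/2$ on an interval of length of order $n^{-2}$.

Let $X^*=(U^*,Q^*)$ be the Chebyshev series of $(U,Q)$ on $0\leq\xi\leq1$, truncated at degree $n-1$, at each $(x,t)$. By smoothness, every derivative of $X^*-(U,Q)$ is $O(\varepsilon)$. We write the fluid state as
$$
X_n=\bigl(U^*+a,\ Q^*+2b+2\nu a\bigr),\qquad y=(a,b),\qquad y|_{t=0}=0 .
$$
Suppose that $|y|\leq n^{-3}$ and that $n$ is large. By Eq.~\eqref{eqn:poly}, on $[0,1+n^{-2}]$ the derivatives of $X^*$ are bounded and $\partial_\xi y=O(1/n)$. The function $D_n$ of the state $X_n$ then has a negative slope, bounded away from zero, and it vanishes at a point $\sigma_n/\sigma=1+O(|y|+\varepsilon)$. The strict inequality in Eq.~\eqref{eqn:Omega} persists, so $X_n\in\Omega_n$.

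Call a function of $(x,t,y)$ \emph{tame} if it and each of its derivatives are $O(n^p)$ for $|y|\leq n^{-3}$, with $p$ depending on the order of the derivative. Consider the average, at the state $X_n$, of a polynomial of degree at most $3n$. The substitution $s=\sigma_n\eta$ turns it into an integral against the fixed weight $(1-\eta)^{-1/2}\eta^{\gamma-1}$. The integrand is a smooth function of $\sigma_n$, of the polynomial at $\sigma_n\eta$, and of $D_n/(1-\eta)$, which is bounded below. By Eq.~\eqref{eqn:poly}, each differentiation costs at most a power of $n$, and so does the inversion of a Gram matrix.

It follows that the density, the projection, the forms ${\sf S}$ and ${\sf W}$, and the matrix ${\sf A}={\sf S}^{-1}{\sf W}$ of the state $X_n$, expressed in the coordinates $y$, are tame. So are ${\sf B}$ and ${\sf e}$. The same substitution shows that at $y=0$ these quantities differ from their kinetic counterparts by $O(\varepsilon)$, together with their derivatives in $x$ and $t$.

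We now expand the fluid equations about $(X^*,E)$. At this point the residual of Eq.~\eqref{eqn:U} and the polynomial $r$ are $O(\varepsilon)$, even before projection. The variation of the projection therefore contributes only $O(\varepsilon)$ to the linear terms, which agree with Eq.~\eqref{eqn:lin} up to $O(\varepsilon)$. With $\delta E=E_n-E$, the exact equation for the error is
\begin{equation}
\label{eqn:err}
\partial_ty+{\sf A}\,\partial_xy+{\sf B}y=\delta E\,{\sf e}+{\sf N}(x,t,y,\delta E).
\end{equation}
The remainder ${\sf N}$ is affine in $\delta E$ with tame coefficients. Its Taylor coefficients of orders zero and one in $(y,\delta E)$ are $O(\varepsilon)$, together with their $x$-derivatives. Likewise, the difference of the densities is $2\langle b-\hat Ua\rangle$ plus a remainder of this kind. By Gauss's law, the $H^{j+1}$ norm of $\delta E$ is bounded by the $H^j$ norm of that difference.

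Assume that $\|y\|_{H^2}\leq n^{-p_2}$, where the Sobolev norm in $x$ is built on $|\cdot|$ and the exponent $p_2>3$ is fixed below. This norm controls $\sup_x(|y|+|\partial_xy|)$. For $j=0,1,2$, the derivative $y_j=\partial_x^jy$ satisfies $\partial_ty_j+{\sf A}\,\partial_xy_j+{\sf B}y_j=G_j$, with
$$
G_j=-[\partial_x^j,{\sf A}]\,\partial_xy-[\partial_x^j,{\sf B}]\,y+\partial_x^j(\delta E\,{\sf e}+{\sf N}).
$$
The contributions of ${\sf A}-{\sf A}_0$ and of the remainders are at most $n^p\|y\|_{H^2}^2+\varepsilon$. Among the other terms, only two involve $y_j$ itself. One is $-j(\partial_x{\sf A}_0)y_j$, which is bounded by Eq.~\eqref{eqn:Ax}. The other is $\delta E\,{\sf e}$ for $j=0$, which is bounded by Eq.~\eqref{eqn:field}. The rest involve only lower derivatives, with tame coefficients. Thus there is an exponent $p_1$ such that
\begin{equation}
\label{eqn:G}
\|G_j\|\leq C\|y_j\|+n^{p_1}\sum_{i<j}\|y_i\|+n^p\|y\|_{H^2}^2+\varepsilon .
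\end{equation}

The powers of $n$ in front of the lower derivatives are absorbed by the weighted energy
$$
{\cal E}=\sum_{j=0}^2n^{-2jp_1}\int{\sf S}(y_j,y_j)\,\dd x .
$$
Since ${\sf W}$ is symmetric,
$$
\frac{\dd}{\dd t}\int{\sf S}(y_j,y_j)\,\dd x=\int\bigl[{\sf Z}(y_j,y_j)+2{\sf S}(y_j,G_j)\bigr]\dd x ,
$$
where ${\sf Z}$ is defined as in Eq.~\eqref{eqn:Z}, with ${\sf S}$ and ${\sf W}$ differentiated along the fluid solution. Equation~\eqref{eqn:err} gives $|\partial_ty|\leq n^p\|y\|_{H^2}+\varepsilon$. By tameness, ${\sf S}-{\sf S}_0$ and ${\sf Z}-{\sf Z}_0$ are then bounded by $(n^p\|y\|_{H^2}+\varepsilon)\,{\sf S}_0$.

None of these exponents depends on $p_2$. We choose $p_2$ so large that, for large $n$, both differences are bounded by ${\sf S}_0/2$ and the quadratic term in Eq.~\eqref{eqn:G} is at most ${\cal E}^{1/2}$. Equations~\eqref{eqn:Z} and~\eqref{eqn:G} give
$$
\frac{\dd{\cal E}}{\dd t}\leq C{\cal E}+\varepsilon,\qquad {\cal E}(0)=0 .
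$$
Gronwall's lemma and Eq.~\eqref{eqn:poly} yield $\|y\|_{H^2}=O(\varepsilon)$ for $t\leq T$. For large $n$ this is strictly better than the assumed bound. By continuity and the continuation criterion, the fluid solution exists on $[0,T]$ and satisfies this estimate throughout.

It follows that $E_n-E$, $\sigma_n-\sigma$ and $X_n-(U,Q)$ are uniformly $O(\varepsilon)$. The square root of such a quantity is again $O(\varepsilon)$, so the contours $V_\pm$ of the two solutions differ by $O(\varepsilon)$. Finally, $\int|f_n-f|\,\dd v$ is the integral, against $F'(s)\,\dd s$, of the length of the symmetric difference of the two intervals $[V_-,V_+]$. This proves Eq.~\eqref{eqn:conv}.

{\em Remark: Several beams.} A finite sum of humps is modeled by one pair $(U,Q)$ for each hump, with the brackets and the kinetic energies added and a common field $E$. The components interact only through $E$, which the proof treats as a source term. Properties (i), (ii) and~(iv) therefore hold when each component is smooth and single-humped. This includes two-stream configurations, for which property~(iii) is not expected.

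\section*{Conclusions}

Taking two symmetric functions of the contour velocities to be polynomials in the level gives a Hamiltonian fluid closure with any even number of fields, starting from four. The models are hyperbolic, all their homogeneous equilibria are linearly stable, and they converge to smooth single-humped kinetic solutions faster than any power of the number of fields. The four-field model~\eqref{eqn:four} keeps the bracket of Ref.~\onlinecite{CS22} and removes its stability threshold, which no reflection-symmetric Hamiltonian equation of state can do.

The construction has limits. The moment equations beyond the pressure contain the correction~\eqref{eqn:defect}, and the four-field model covers only a bounded range of skewness. The profiles have compact support, so the Maxwellian is reached only as a limit. At fixed $n$ we do not claim that smooth solutions exist for all times. The convergence result ends when the level sets of a component fold, as they do under particle trapping.

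\begin{thebibliography}{99}
\bibitem{Morrison82} P. J. Morrison, ``Poisson brackets for fluids and plasmas,'' AIP Conf. Proc. {\bf 88}, 13 (1982).
\bibitem{Perin15} M. Perin, C. Chandre, P. J. Morrison, and E. Tassi, ``Hamiltonian closures for fluid models with four moments by dimensional analysis,'' J. Phys. A {\bf 48}, 275501 (2015).
\bibitem{CS22} C. Chandre and B. A. Shadwick, ``Four-field Hamiltonian fluid closures of the one-dimensional Vlasov--Poisson equation,'' arXiv:2206.06850 (2022).
\bibitem{Besse09} N. Besse, F. Berthelin, Y. Brenier, and P. Bertrand, ``The multi-water-bag equations for collisionless kinetic modeling,'' Kinet. Relat. Models {\bf 2}, 39 (2009).
\bibitem{Perin15wb} M. Perin, C. Chandre, P. J. Morrison, and E. Tassi, ``Hamiltonian fluid closures of the Vlasov--Amp\`ere equations: from water-bags to $N$ moment models,'' arXiv:1507.02590 (2015).
\bibitem{Burby23} J. W. Burby, ``Variable-moment fluid closures with Hamiltonian structure,'' arXiv:2308.02733 (2023).
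\bibitem{OC26} R. Oufar and C. Chandre, ``Hamiltonian hydrodynamic reductions of one-dimensional Vlasov equations,'' arXiv:2601.13746 (2026).
\bibitem{Besse11} N. Besse, ``On the waterbag continuum,'' Arch. Ration. Mech. Anal. {\bf 199}, 453 (2011).
\bibitem{Chong21} C. L. Chong, ``A Poisson map from kinetic theory to hydrodynamics with non-constant entropy,'' arXiv:2102.02341 (2021).
\bibitem{DG23} F. Dhaouadi and S. Gavrilyuk, ``An Eulerian hyperbolic model for heat transfer derived via Hamilton's principle: analytical and numerical study,'' arXiv:2305.12229 (2023).
\bibitem{CFL13} Z. Cai, Y. Fan, and R. Li, ``Globally hyperbolic regularization of Grad's moment system in one-dimensional space,'' Commun. Math. Sci. {\bf 11}, 547 (2013).
\bibitem{Kato75} T. Kato, ``The Cauchy problem for quasi-linear symmetric hyperbolic systems,'' Arch. Ration. Mech. Anal. {\bf 58}, 181 (1975).
\bibitem{Majda84} A. Majda, {\em Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables} (Springer, New York, 1984), Chap.~2.
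\bibitem{Gardner63} C. S. Gardner, ``Bound on the energy available from a plasma,'' Phys. Fluids {\bf 6}, 839 (1963).
\bibitem{Holm85} D. D. Holm, J. E. Marsden, T. Ratiu, and A. Weinstein, ``Nonlinear stability of fluid and plasma equilibria,'' Phys. Rep. {\bf 123}, 1 (1985).
\bibitem{Strang64} G. Strang, ``Accurate partial difference methods. II. Non-linear problems,'' Numer. Math. {\bf 6}, 37 (1964).
\bibitem{Whitney43} H. Whitney, ``Differentiable even functions,'' Duke Math. J. {\bf 10}, 159 (1943).
\bibitem{Rivlin90} T. J. Rivlin, {\em Chebyshev Polynomials}, 2nd ed. (Wiley, New York, 1990).
\end{thebibliography}

\end{document}
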